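\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\la}{\lessapprox}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\title[Uniqueness threshold for regularized two-phase flows]{On the uniqueness threshold for a regularized family of two-phase flows in three dimensions}
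\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the regularized Navier--Stokes--Allen--Cahn systems of Gal and Tachim Medjo on the three-dimensional torus, with subcritical convection. Let $2\theta$ be the order of the viscosity and $2\theta_2$ the order of the filter applied to the transporting velocity. Uniqueness of finite-energy weak solutions was known for $\theta_2\ge1$. We prove it when $\theta_2\ge\frac12$ or $8\theta+10\theta_2\ge9$, and we show that the last condition is also necessary when $\theta\ge1$. In particular, the forced Leray-$\alpha$--Allen--Cahn model has non-unique weak solutions, and hyperviscosity restores uniqueness exactly at $\theta=\frac98$. For smooth data we obtain a unique global solution in the larger range $\theta+\theta_2>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a diffuse-interface description of two incompressible fluids of equal density, the velocity transports an order parameter $\phi\in[-1,1]$, which acts back on the fluid through the capillary stress $\nabla\phi\otimes\nabla\phi$. If $\phi$ relaxes by the Allen--Cahn equation, the system is well posed in two dimensions \cite{GG}. In three dimensions it contains the Navier--Stokes problem, so it is natural to replace the fluid equation by a regularized model of turbulence. Building on the single-fluid theory of \cite{HLT}, Gal and Tachim Medjo \cite{GM} introduced a family of such systems. We study it in the form
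\begin{equation}\label{pde}
\left\{\begin{array}{l}
\partial_tu+A_0u+(Mu\cdot\nabla)Nu+\nabla\pi=-\Div(\nabla\phi\otimes\nabla\phi)+g,\qquad \Div u=0,\\
\partial_t\phi+Nu\cdot\nabla\phi-\Delta\phi+f(\phi)=0,\\
u(0)=u_0,\quad\phi(0)=\phi_0,
\end{array}\right.
\end{equation}
on $\Omega=(\mathbb R/2\pi\mathbb Z)^3$, where $\nu,\alpha>0$, $\theta,\theta_1,\theta_2\ge0$ and
\[
A_0=\nu(-\Delta)^\theta,\qquad M=(I-\alpha^2\Delta)^{-\theta_1},\qquad N=(I-\alpha^2\Delta)^{-\theta_2}.
\]
We assume throughout that the convective term is subcritical for the energy:
\begin{equation}\label{H}
2\theta+2\theta_1+\theta_2>\tfrac52 .
\end{equation}
This is the main hypothesis for uniqueness in the single-fluid case \cite{HLT}; see \cite{Ali} for a borderline case.

The regularity and longtime theory of \cite{GM} rests on the uniqueness theorem \cite[Theorem 3.4]{GM}. In two dimensions that theorem requires $\theta+\theta_2\ge1$, but in three dimensions it requires $\theta_2\ge1$. It therefore leaves out the Leray-$\alpha$--Allen--Cahn model $(\theta,\theta_1,\theta_2)=(1,1,0)$, although the Leray-$\alpha$ equation itself is well posed \cite{CHOT}. Later work extended the framework to the full Ericksen--Leslie system \cite{GT}. For the related liquid crystal system without filters, global smooth solutions are obtained in \cite{LW} when both dissipations reach the Lions exponent $\frac54$.

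Our goal is to determine how much regularization the coupling needs. We prove the following.

\textbf{(I)} Weak solutions are unique if $\theta_2\ge\frac12$ or $8\theta+10\theta_2\ge9$ (Theorem \ref{t:uniq}).

\textbf{(II)} If $\theta\ge1$ and $8\theta+10\theta_2<9$, there are two weak solutions with the same arbitrarily small data and force (Theorem \ref{t:non}). This holds however large $\nu$ and $\theta_1$ are. So the condition in (I) is optimal for $\theta\ge1$, and the two-dimensional condition $\theta+\theta_2\ge1$ does not suffice in three dimensions.

\textbf{(III)} If $\theta_2<\frac12$ and $\theta+\theta_2>1$, smooth data and forces give a unique weak solution, and its gradient is bounded on every finite time interval (Theorem \ref{t:reg}).

Table \ref{tab} lists some special cases.

\begin{table}[ht]
\caption{Uniqueness of weak solutions for some cases of \eqref{pde}.}\label{tab}
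\small
\begin{tabular}{|l|c|c|c|}
\hline
Model & $(\theta,\theta_1,\theta_2)$ & \cite[Theorem 3.4]{GM} & This paper\\ \hline
Leray-AC-$\alpha$ & $(1,1,0)$ & not covered & fails\\
hyperviscous Leray-AC-$\alpha$ & $(r,1,0)$, $r\ge1$ & not covered & iff $r\ge9/8$\\
filtered Leray-AC-$\alpha$ & $(1,1,r)$ & $r\ge1$ & iff $r\ge1/10$\\
fractional Bardina-AC & $(1,r,r)$ & $r\ge1$ & $r>1/6$\\
fractional modified Leray-AC & $(1,0,r)$ & $r\ge1$ & $r>1/2$\\ \hline
\end{tabular}
\end{table}

The positive results use Bernstein's classical method for gradient bounds. Because $\phi$ is bounded, the capillary stress is as integrable as the velocity gradient. For (II) we construct a flow on which a small change of velocity produces a large mean capillary stress, and we repeat this amplification along a sequence of scales.

The idea of obtaining non-uniqueness from the instability of a forced background is familiar from the work of Vishik \cite{V} and of Albritton, Bru\'e and Colombo \cite{ABC}; see also \cite{JS}. There the instability comes from convection, which is a negligible error here. A mean stress proportional to the large-scale velocity is the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}, and our mechanism is a capillary analogue of it.

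Some questions remain open. We do not know whether (I) is optimal for $\theta<1$. The force in (II) lies in the energy class used in \cite{GM} but is singular at $t=0$, and we do not decide whether smooth data give smooth solutions for the Leray-$\alpha$ model, which is the endpoint of (III). We also do not treat boundaries or the rotational form of the convective term, both of which \cite{GM} allows.

Section \ref{s:pre} contains the basic estimates. Statements (I) and (III) are proved in Section \ref{s:well}, and (II) in Section \ref{s:non}. Section \ref{s:lc} concerns liquid crystals, and Section \ref{s:app} collects standard inequalities.

\section{Preliminary material}\label{s:pre}

We write $\|\cdot\|_s$ for the norm of $H^s$, $V^s$ for the divergence-free fields of mean zero in $H^s$, and $P$ for the Leray projector. An $L^p$ norm of a time-dependent function is taken in space and time unless the time is displayed. We assume $f\in C^2(\mathbb R)$ and $f(-1)\le0\le f(1)$. In view of \cite{GM} we take $\theta_2\le1$. Set
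\[
\sigma=\theta+\theta_2,\qquad v=Nu,\qquad B(v,w)=P[(MN^{-1}v\cdot\nabla)w].
\]

\begin{definition}
Let $u_0\in V^{-\theta_2}$, $\phi_0\in H^1$, $|\phi_0|\le1$ and $g\in L^2(0,T;V^{-\sigma})$. A weak solution is a distributional solution of \eqref{pde} with $|\phi|\le1$ and
\[
v\in L^\infty(0,T;V^{\theta_2})\cap L^2(0,T;V^\sigma),\qquad \phi\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2).
\]
\end{definition}

This is the class of \cite{GM}, and weak solutions exist for all such data by \cite[Theorem 3.2 and Remark 3.3]{GM}. No energy inequality is assumed.

\begin{lemma}\label{l:B}
Let $\theta+2\theta_2\ge1$. Then $\|B(v,w)\|_{-\theta_2}\lesssim\|v\|_\sigma\|w\|_\sigma$. If also $\theta_2\le\frac12$ and $\sigma\ge1$, then
\[
\|NB(v,w)\|_{-\theta}+\|NB(w,v)\|_{-\theta}\lesssim\|v\|_\sigma\|w\|_0,\qquad
\|B(v,w)\|_{-\sigma}\lesssim\|v\|_\sigma\|w\|_{\theta_2}.
\]
\end{lemma}

\begin{proof}
Put $d=2\theta_1-2\theta_2$ and $e=\theta+2\theta_2-1$. Apply Lemma \ref{l:prod} with the triples
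\[
(\sigma+d,\sigma-1,\theta_2),\quad(\sigma+d,0,e),\quad(d,\sigma,e),\quad(\sigma+d,\theta_2,\sigma-1),
\]
moving the derivative to the test function in the last three. Each triple has sum $2\theta+2\theta_1+\theta_2-1>\frac32$. The sums of pairs are nonnegative, because \eqref{H} gives $\theta+\theta_1>\frac34$, and $\theta+\theta_1>1$ if $\theta_2\le\frac12$.
\end{proof}

Let $\cD F(t)=\int_0^te^{-(t-t')A_0}F(t')dt'$ and $\cS=-\cD NP\Div$. Let $\theta>0$ and let $F$ have mean zero. Young's inequality in time for each Fourier mode, followed by Minkowski's inequality, gives
\begin{equation}\label{duh}
\|\cD F\|_{L^2((0,t)\times\Omega)}\lesssim
\begin{cases}
\|F\|_{L^p(0,t;H^{-\theta(3-2/p)})},&1\le p\le2,\\
t^{(\theta-s)/2\theta}\|F\|_{L^1(0,t;H^{-s})},&0\le s\le\theta .
\end{cases}
\end{equation}

Let $(v,\phi)$ and $(\tilde v,\tilde\phi)=(v+w,\phi+\psi)$ be solutions with the same force. Then
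\begin{gather}
w=e^{-tA_0}w(0)+\cS(\nabla\psi\otimes\nabla\tilde\phi+\nabla\phi\otimes\nabla\psi)-\cD N\big(B(w,v)+B(\tilde v,w)\big),\label{eqw}\\
\partial_t\psi+\tilde v\cdot\nabla\psi-\Delta\psi=-\Div(\phi w)-f(\tilde\phi)+f(\phi).\label{eqpsi}
\end{gather}
Testing \eqref{eqpsi} with $\psi$ gives, for $t\le T$,
\begin{equation}\label{L2}
\|\psi(t)\|_0^2+\int_0^t\|\nabla\psi\|_0^2\lesssim\|\psi(0)\|_0^2+\|\phi\|_{L^\infty}^2\int_0^t\|w\|_0^2 .
\end{equation}
As in \cite{GM}, testing the difference of the equations with $w$ and $-\Delta\psi$, when this is allowed, gives
\begin{multline}\label{rel}
\frac12\frac d{dt}\big(\langle N^{-1}w,w\rangle+\|\nabla\psi\|_0^2\big)+\langle A_0N^{-1}w,w\rangle+\|\Delta\psi\|_0^2\\
=-\langle B(w,v),w\rangle-\langle\Delta\phi,w\cdot\nabla\psi\rangle+\langle v\cdot\nabla\psi+f(\tilde\phi)-f(\phi),\Delta\psi\rangle .
\end{multline}

\section{Well-posedness results}\label{s:well}

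\subsection{Uniqueness}

We begin with the gradient bound.

\begin{lemma}\label{l:bern}
Let $v\in L^2(0,T;V^0)$ with $\nabla v\in L^q$, $2<q\le\infty$. Let $\phi\in L^2(0,T;H^1)$, $|\phi|\le1$, solve $\partial_t\phi+v\cdot\nabla\phi-\Delta\phi=-f(\phi)$. Then
\[
|\nabla\phi|^2\le Ct^{-1}+Y,\qquad\|Y\|_{L^q}\le C\|1+|\nabla v|\|_{L^q},
\]
where $C$ depends only on $f$. If $\phi_0$ is Lipschitz, $t^{-1}$ may be replaced by $\|\nabla\phi_0\|_{L^\infty}^2$.
\end{lemma}

\begin{proof}
By \eqref{L2} and Fatou's lemma we may assume that $v$ and $\phi_0$ are smooth. Put $\cL=\partial_t+v\cdot\nabla-\Delta$ and $Z=(8+\phi^2)|\nabla\phi|^2$. Then
\begin{align*}
\cL Z&\le-16|\nabla^2\phi|^2-2|\nabla\phi|^4+8|\nabla^2\phi||\nabla\phi|^2+C(1+|\nabla v|)|\nabla\phi|^2\\
&\le-cZ^2+C(1+|\nabla v|)^2 .
\end{align*}
Hence $Y=(Z-1/(ct))_+$ vanishes for small $t$ and satisfies $\cL Y+cY^2\le C(1+|\nabla v|)^2$. Multiply by $Y^{q-2}$, integrate, and use H\"older's inequality. For $q=\infty$ use the maximum principle. For Lipschitz data take $Y=(Z-\sup Z(0))_+$.
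\end{proof}

\begin{theorem}\label{t:uniq}
Assume \eqref{H}, and either $\theta_2\ge\frac12$ or $8\theta+10\theta_2\ge9$. Then two weak solutions of \eqref{pde} with the same $u_0$, $\phi_0$ and $g$ coincide.
\end{theorem}

\begin{proof}
\emph{Case (a): $\theta_2\ge\frac12$.} We have $\Delta\phi\nabla\phi\in L^1(L^{3/2})\subset L^1(H^{-\theta_2})$ and $v\cdot\nabla\phi\in L^2$. By Lemma \ref{l:B}, $\partial_tu\in L^2(V^{-\sigma})+L^1(V^{-\theta_2})$. Therefore $v\in C([0,T];H^{\theta_2})$ and \eqref{rel} holds. Its first two terms on the right are bounded by
\[
C\|w\|_{\theta_2}\big(\|v\|_\sigma\|w\|_\sigma+\|\Delta\phi\|_0\|\Delta\psi\|_0\big).
\]
Since $v\in C([0,T];L^3)$, it is the sum of a bounded field and a field that is arbitrarily small in $L^\infty(L^3)$. Thus $|\langle v\cdot\nabla\psi,\Delta\psi\rangle|\le\frac14\|\Delta\psi\|_0^2+C\|\nabla\psi\|_0^2$. Gr\"onwall's inequality and \eqref{L2} give $w=0$ and $\psi=0$.

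\emph{Case (b): $\theta_2<\frac12$.} Now $\sigma>1$. By interpolation $v,\tilde v\in L^q(H^{\theta_2+2\theta/q})$ for $q\ge2$, so
\begin{equation}\label{q0}
\nabla v,\nabla\tilde v\in L^q,\qquad q=\frac{2(3+2\theta)}{5-2\theta_2}>2 .
\end{equation}
By Lemma \ref{l:bern}, the stress in \eqref{eqw} equals $F_1+F_2$ with $|F_1|\lesssim t^{-1/2}|\nabla\psi|$ and $|F_2|\le k|\nabla\psi|$, where $k\in L^{2q}$.

Let $\frac1p=\frac12+\frac1{2q}$, so that $L^p(\Omega)\subset H^{-3/(2q)}$. The first bound in \eqref{duh} applies to $NP\Div F_2$ provided that
\begin{equation}\label{thr}
1-2\theta_2+\frac3{2q}\le\theta\Big(2-\frac1q\Big).
\end{equation}
For the exponent \eqref{q0} this is exactly $8\theta+10\theta_2\ge9$. For $F_1$ use the second bound in \eqref{duh} with $s=1-2\theta_2<\theta$. For the convective terms use $p=1$ and Lemma \ref{l:B}. With norms on $(0,t)\times\Omega$, we obtain
\[
\|w\|_{L^2}\le o(1)\Big(\|\nabla\psi\|_{L^2}+\|w\|_{L^2}+\int_0^t(t')^{-1/2}\|\nabla\psi(t')\|_0\,dt'\Big)\quad\text{as }t\to0 .
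\]
The quantity $X=\sup_{t\le\tau}t^{-1/2}\|\nabla\psi\|_{L^2((0,t)\times\Omega)}$ is finite because $\psi\in L^\infty(H^1)$. A dyadic decomposition bounds the last integral by $Ct^{1/2}X$. With \eqref{L2} this gives $X\le o(1)X$ as $\tau\to0$, so the solutions coincide on a short interval. They are weakly continuous in the energy space, so the argument can be restarted at the end of any interval on which they coincide.
\end{proof}

\begin{remark}
If $\theta_1\le\theta_2<\frac12$, then \eqref{H} gives $8\theta+10\theta_2>10-2\theta_2>9$. So for models of Bardina, Voigt and modified Leray type, which have $\theta_1\le\theta_2$, the coupling imposes no condition beyond \eqref{H}.
\end{remark}

\subsection{Regularity of weak solutions}

For smooth data the threshold is lower.

\begin{theorem}\label{t:reg}
Assume \eqref{H}, $\theta_2<\frac12$ and $\theta+\theta_2>1$. If $u_0$, $\phi_0$ and $g$ are smooth, then the weak solution is unique, and $\nabla Nu,\nabla\phi\in L^\infty((0,T)\times\Omega)$.
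\end{theorem}

\begin{proof}
Put $D=3+2\theta$. By Lemma \ref{l:ker} and Young's inequality, for $n=1,2$ the operator $\nabla^n\cD NP$ maps $L^r$ to $L^{r'}$ in space and time whenever $\frac1r-\frac1{r'}<\frac{2\sigma-n}D$.

The energy bounds give $Mu\in L^p$ for every $p\ge2$ with $D/p>\frac32-2\theta_1+\theta_2$. By \eqref{H} we can choose such a $p$ with $D/p<2\sigma-1$. Suppose that $\nabla v\in L^q$ with $q>2$, as is true initially by \eqref{q0}. Then $\nabla\phi\otimes\nabla\phi\in L^q$ by Lemma \ref{l:bern}, and $Mu\cdot\nabla v\in L^r$ with $\frac1r=\frac1p+\frac1q$. Duhamel's formula gives $\nabla v\in L^{q'}$ whenever
\[
\frac1q-\frac1{q'}<\min\Big\{\frac{2\sigma-2}D,\ \frac{2\sigma-1}D-\frac1p\Big\}.
\]
The right side is positive and independent of $q$. After finitely many steps $\nabla v$ is bounded, and so is $\nabla\phi$ by Lemma \ref{l:bern}. This holds for every weak solution. Since \eqref{thr} is true for large $q$, Case (b) above gives uniqueness.
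\end{proof}

\section{Non-uniqueness below the threshold}\label{s:non}

\begin{theorem}\label{t:non}
Assume \eqref{H}, $\theta\ge1$ and $8\theta+10\theta_2<9$, and let $T>0$. There are $\phi_0$, arbitrarily small in $H^1\cap L^\infty$, and $g$, arbitrarily small in $L^2(0,T;V^{-\sigma})$, for which \eqref{pde} with $u_0=0$ has two different weak solutions.
\end{theorem}

Together with Theorem \ref{t:uniq} this gives the following.

\begin{corollary}
Assume \eqref{H} and $\theta\ge1$. Weak solutions of \eqref{pde} are unique for all data if and only if $8\theta+10\theta_2\ge9$.
\end{corollary}

We first describe the mechanism. A layer in which $\phi$ has $m$ stripes is pushed through a throat of size $\rho$, where a perturbation $w$ of the velocity shifts the stripes. Outside the throat, a weak shear turns this shift into a change of their Dirichlet energy. The layer is then pulled back, and the mean capillary stress in the throat is now proportional to $w$. The resulting gain is about $m\rho^{2\sigma-2}$.

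To outrun diffusion the background needs a speed of about $m^2/\rho$, so its energy norm is about $m^2\rho^{1/2-\theta_2}$. Large gain and small energy are compatible when $4(\sigma-1)<\frac12-\theta_2$, which is $8\theta+10\theta_2<9$.

\subsection{The background velocity}

Note that $\theta_2<\frac1{10}$ and $1\le\sigma<\frac98$. Fix $0<\epsilon\le10^{-4}$ so small that
\[
\gamma:=\tfrac12-\theta_2-\tfrac{4(\sigma-1)}{1-\epsilon}>100\epsilon .
\]
We shall choose, in this order, small positive numbers $b$, $\beta$, $a$ and $\rho_0$. For a length $\rho$ put
\begin{gather*}
m=(a^2\rho^{2\sigma-2})^{-1/(1-\epsilon)},\qquad G=m^\epsilon=a^2m\rho^{2\sigma-2},\qquad\ell=\log m,\\
\kappa=\rho^{2\theta-2},\qquad R=m\ell\sqrt\kappa .
\end{gather*}
For $\rho\le\rho_0$ we have
\begin{equation}\label{par}
a^{-2}\le m\le\rho^{-1/4},\qquad m^{-1}\le\kappa\le1,\qquad m^{1/2}\le R\le m\ell .
\end{equation}
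Define $\rho_{j+1}=\rho_j\ell_j^{-3}$, $T_j=\rho_j^{2\theta}$ and $I_j=[T_j,T_{j-1}]$, where the index $j$ means evaluation at $\rho_j$. We omit this index on $\rho,m,G,\ell,\kappa,R$ when it is clear. Note that $m_j\le m_{j+1}\le\ell_jm_j$.

We write $X\la Y$ for $X\le C\ell^CY$, with $C$ independent of $a$, $\rho_0$ and $j$, but possibly dependent on $\beta$. Taking $a$ small, we can absorb such factors into any fixed positive power of $G$.

In the \emph{variables of scale $j$}, time is measured in units of $T_j$ and length in units of $\rho_j$. The background velocity is measured in units of $\rho_j/T_j$ and is then called $U$. The perturbation $w$ is measured in units of $1/\rho_j$. The interval $I_j$ becomes $[1,\tau]$ with $8\ell^4\le\tau\la1$. The operator $\cS$ becomes $\rho^{2\sigma-2}\cS_\rho$, with $\cS_\rho$ as in Lemma \ref{l:ker}, and the transport--diffusion operator becomes
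\[
\cL=\partial_t+U\cdot\nabla-\kappa\Delta .
\]
We identify the rescaled torus with a cube of side $2\pi/\rho$ centered at $0$, and write $x=(x_1,x_2,z)$ and $\bar\nabla=(\partial_1,\partial_2)$. Introduce
\[
h=(1+x_1^2)^{1/2},\qquad s=R^{-2}\int_0^{x_1}h,\qquad y=(x_2-b)/h,\qquad dx=R^2\,ds\,dy\,dz .
\]
For bounded $s$ and $y$ we have $h\approx1+R|s|^{1/2}$ and $|\nabla^ns|+|\nabla^ny|\lesssim h^{-n}$.

Let $\cJ_1=[1,9]$ and $\cJ_2=[10,18]$. Fix a smooth function $Q(t)$, equal to $-3$ outside $(1,18)$ and to $3$ on $[9,10]$. We take it monotone on $\cJ_1$ and on $\cJ_2$, with $|Q'|=1$ whenever $|Q|\le\frac52$. Fix $\omega\in C_c^\infty(9,10)$ with $\int\omega=1$, an even cutoff $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and $\chi_*\in C_c^\infty(\mathbb R)$ with $\chi_*''=1$ on $[-4,4]$. Define
\begin{gather*}
U_j=(\partial_2H,-\partial_1H,0),\\
H=R^2\chi(s/5)\chi(y)\chi_*''(z/\ell^3)\Big(Q'(t)y+\omega(t)\chi(s-3)\frac{\sin3my}{3m^2}\Big).
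\end{gather*}
Let $v_j$ be $U_j$ in the original variables, and let $v=\sum_{j\ge1}v_j$.

The first term of $H$ contributes $O(R^2/h)$ to $U_j$ and to its derivatives, and $\int h^{-2}dx\la1$ over the support. The second contributes $O(\frac Rm(1+\frac mR)^n)\la R$ to $\nabla^nU_j$ for $n\le2$, on a set of volume $\la R^2$. The same bounds hold for $\partial_tU_j$. Moreover $U_j$ is $\ell^6\partial_z^2$ of a field with these bounds. Hence
\[
\|\nabla U_j\|_{L^\infty}\la R^2,\qquad\|U_j(t)\|_{\dot H^\varsigma}+\|\partial_tU_j(t)\|_{\dot H^\varsigma}\la R^2\quad(|\varsigma|\le2).
\]
In the original variables this gives, for small $\rho_0$,
\begin{equation}\label{cost}
\|v_j\|_{L^\infty(H^{\theta_2})}+\|v_j\|_{L^2(H^\sigma)}+\|\partial_tv_j\|_{L^2(H^{\theta_2-\theta})}\la m^2\rho^{1/2-\theta_2}\le\rho^{2\gamma/3}.
\end{equation}

Put $\eta=s-Q(t)$, and let $D_t$ be the time derivative at fixed $(\eta,y,z)$. Consider the tube
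\[
\cT=\{0\le t\le2\ell^4,\ |\eta|\le1,\ |y|\le\tfrac12,\ |z|\le2\ell^3\},
\]
and let $\cT'$ be the tube with the three spatial bounds doubled. The fields $v_i$ with $i\neq j$ vanish on $\cT'$. Indeed, those with $i<j$ act after time $\tau$. Those with $i>j$ act for $t\le1$ in $|x_1|\lesssim R\ell^{-2}$, while $|x_1|\approx R$ on $\cT'$ at such times. Since $U_j\cdot\nabla=R^{-2}(H_y\partial_s-H_s\partial_y)$, we have
\begin{equation}\label{drift}
\partial_t+U\cdot\nabla=D_t+m^{-1}\omega\cos(3my)\,\partial_s\quad\text{on }\cT .
\end{equation}
On $\cT'$ the last term is replaced by $O(m^{-1})\,\omega\nabla_{s,y}$. Also, on $\cT'$ either $|Q'|=1$ or $h\approx R$, and $R^2h^{-2}ds=dx_1/h$. Therefore
\begin{equation}\label{log}
R^2\int_0^{18}h^{-2}dt\lesssim\ell\quad\text{at fixed }\eta .
\end{equation}

\begin{lemma}\label{l:int}
(i) Suppose that $|\partial_t^l\bar\nabla^nk|\le h^{-2-n}$ for $l+n\le2$. Let $\cJ$ be an interval with no endpoint inside $\cJ_1$ or $\cJ_2$, and let $\mathcal Ik=R^2\int_{\cJ\cap[0,t]}k\,dt'$, integrated at fixed $(\eta,y,z)$. Then $|\bar\nabla^n\mathcal Ik|\la h^{-n}$ on $\cT'$ for $n\le2$.

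(ii) If $\cL\zeta=k$, $\zeta(0)=0$ and $|k|\le h^{-2}1_\cT$, then $\|\zeta\|_{L^\infty}\la R^{-2}$ and $\|k\|_{L^1}\la1$.
\end{lemma}

\begin{proof}
(i) We have $h\partial_1=R^{-2}h^2\partial_\eta-yh'\partial_y$ and $h\partial_2=\partial_y$. So it suffices to bound derivatives along $R^{-2}h^2\partial_\eta$ and $\partial_y$. Split $k$ using $\chi(4s)$. For the part where $h\approx R$, differentiate under the integral.

For the other part, each passage contributes $R^2\int k(t_0\pm(s'-\eta),s',y,z)\,ds'$, with a constant $t_0$, over the values $s'$ visited so far. A derivative in $y$ falls on $k$. A derivative in $\eta$ either falls on $k$ as $\partial_t$, or gives the boundary term $\pm R^2k$ at the current point. The integrals are $O(\ell)$ by \eqref{log}. The boundary term times $R^{-2}h^2$ is $\pm h^2k$, which is bounded together with its derivatives along the two fields.

(ii) Let $Z=R^{-2}\chi(\eta)\chi(2y)\chi(z/2\ell^3)\,\mathcal I(h^{-2})$, with $\cJ=[0,\infty)$. By (i) and \eqref{drift}, for $t\le2\ell^4$ we have $0\le Z\la R^{-2}$ and $\cL Z\ge h^{-2}1_\cT-C\ell^CR^{-2}$. The maximum principle gives $|\zeta|\le Z+C\ell^CR^{-2}t$ on this interval, and afterwards $k=0$. The $L^1$ bound follows from \eqref{log}.
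\end{proof}

\subsection{The background order parameter}

Consider profiles $p(t,x;\vartheta)=\sum_{k\in1+3\mathbb Z}p_k(t,x)e^{ik\vartheta}$ on $\cT$, independent of $z$. A prime on a profile denotes $\partial_\vartheta$. The profile equation is
\begin{equation}\label{cell}
D_tp+i\omega\cos(3\vartheta)\,p=-\frac{R^2}{\ell^2}\sum_k|\nabla s+k\nabla y|^2p_ke^{ik\vartheta},
\end{equation}
where $R^2/\ell^2=\kappa m^2$. Let $p$ and $r$ solve it with initial values $p^0=e^{i\vartheta}+e^{4i\vartheta}$ and $(p^0)'$. Then $r=p'$ for $t\le9$, and $p'$ solves \eqref{cell} for $t\ge10$. Set
\[
\fc(t,x)=\frac1{2\pi}\Rea\int_0^{2\pi}r'\,\overline{p'}\,d\vartheta .
\]

\begin{lemma}\label{l:cell}
For each $l$ and $n\le2$ we have $\|\bar\nabla^n(p,r)\|_{H^l_\vartheta}\la h^{-n}e^{-ct/\ell^2}$ on $\cT$. Moreover $\fc=0$ for $t\le9$, and $\fc=-\frac{45}2+O(\ell^{-1})$ for $t\in\cJ_2$.
\end{lemma}

\begin{proof}
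Outside $(9,10)$ the $k$th mode is multiplied by $\exp(-\ell^{-2}\mathcal I|\nabla s+k\nabla y|^2)$. Lemma \ref{l:int}(i) bounds the derivatives of this factor, with polynomial loss in $k$. On $(9,10)$ we have $h\approx R$, so the coefficients of \eqref{cell} have bounded derivatives in $(\eta,y)$. There the bounds follow from energy estimates in $H^l_\vartheta$. The decay for $t\ge18$ follows from $|\nabla s+k\nabla y|^2\ge h^{-2}\gtrsim R^{-2}$.

The norms of $p$ and $r$ in $H^l_\vartheta$ are bounded independently of $\ell$. By \eqref{log}, dropping the right side of \eqref{cell} up to time $18$ changes them by $O(\ell^{-1})$ in $H^1_\vartheta$. Without that term, $(p,r)=e^{-i\cos3\vartheta}(p^0,(p^0)')$ on $\cJ_2$. Then $\fc$ is the mean of $3\sin3\vartheta\,\operatorname{Im}((p^0)''\overline{p^0})=-45\sin^23\vartheta$, since the other terms have mean zero. For $t\le9$ the integrand is $\frac12(|p'|^2)'$.
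\end{proof}

Write $[p]=\Rea(e^{im\eta}p(t,x;my))$. With $\beta<\frac14$, put
\begin{gather*}
\cA=\chi(2\eta)\chi(y/\beta),\qquad\chi_0=\chi(t/\ell^4)\chi(z/\ell^3),\qquad
\Gamma(t,z)=\frac{e^{-z^2/(1+4\kappa t)}}{\sqrt{1+4\kappa t}},\\
\phi_j=a\chi_0\cA\Gamma[p].
\end{gather*}
Since $\Gamma_t=\kappa\Gamma_{zz}$, the leading terms of $\cL\phi_j$ cancel by \eqref{drift} and \eqref{cell}. The remaining terms are of three kinds. Those from $\kappa\Delta$ are $\la a\kappa mh^{-2}$. Those where $m^{-1}\partial_s$ falls on the amplitude are $\la a/m$, and occur only where $h\approx R$. Those where a derivative falls on $\chi_0$ carry a factor $e^{-c\ell^2}$. Hence
\begin{equation}\label{res}
|\cL\phi_j|\la am^{-1}R^2h^{-2}1_\cT,\qquad|\nabla\phi_j|\la am\jx^{-1}.
\end{equation}

In the original variables put $\phi_0=\sum_{j\ge1}\phi_j(0)$. The terms have disjoint supports, so $|\phi_0|\lesssim a$. Also $\|\nabla\phi_j(0)\|_0^2\la\rho m^2\le\rho^{1/2}$. Let $\phi$ solve the Allen--Cahn equation on $(0,T_0)$ with drift $v$ and datum $\phi_0$. The maximum principle gives $|\phi|\lesssim a$. Testing with $-\Delta\phi$ and using $\|\nabla\phi(t)\|_{L^4}^2\lesssim\|\Delta\phi\|_0$, we get
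\[
\tfrac d{dt}\|\nabla\phi\|_0^2+\|\Delta\phi\|_0^2\lesssim1+\|\nabla v\|_0^2 .
\]
Now define
\[
g=N^{-1}(\partial_tv+A_0v)+B(v,v)+P\Div(\nabla\phi\otimes\nabla\phi).
\]
By \eqref{cost}, Lemma \ref{l:B} and $\sigma\ge1$, we have $g\in L^2(0,T_0;V^{-\sigma})$, and its norm tends to $0$ with $\rho_0$. Thus $(v,\phi)$ is a weak solution on $(0,T_0)$ with $u_0=0$.

\begin{lemma}\label{l:back}
On $I_j$, in the variables of scale $j$, we have $|\nabla(\phi-\phi_j)|\la am^{1/2}$ everywhere, and $|\phi-\phi_j|\la am^{-1/2}$ for $|x|\le m^{1/3}$.
\end{lemma}

\begin{proof}
Let $\zeta_i$ solve $\cL\zeta_i=\cL\phi_i$ with zero datum. In the original variables, Duhamel's formula gives $e:=\phi-\sum_i\phi_i=-\sum_i\zeta_i+O(t)$. Let $T_j/2\le t\le T_{j-1}$. By \eqref{res} and Lemma \ref{l:int}(ii), $|\zeta_i|\le C\ell_i^Ca/m_i$ for all $i$.

For $i<j$ we still have $h\approx R_i$ on the $i$th tube, so $|\zeta_i|\la am_i^{-1}t/T_i$. These terms sum to $\la a/m_j$.

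For $i>j$ the source has $L^1$ norm at most $C\ell_i^Cam_i\rho_i^3$ and vanishes after time $T_j/4$. Lemma \ref{l:nash} and \eqref{par} give
\[
|\zeta_i|\le C\ell_i^Cam_i\rho_i^3T_j^{-3/2}\le C\ell_i^Cam_i^{5/2}2^{j-i}.
\]
Take the geometric mean of this bound and the first one, with weights $\frac1{10}$ and $\frac9{10}$, and sum over $i$. Altogether $|e|\la am_j^{-1/2}$.

Return to the variables of scale $j$. By Lemma \ref{l:bern} with $f=0$ and $q=\infty$, the propagator of $\cL$ over a time $t'\le R^{-2}$ maps $L^\infty$ to Lipschitz functions with norm $\la(\kappa t')^{-1/2}$. Duhamel's formula over a step of length $R^{-2}$, with \eqref{res}, gives
\[
|\nabla e|\la R\kappa^{-1/2}\big(\|e\|_{L^\infty}+R^{-2}\|\cL e\|_{L^\infty}\big)\la am^{1/2}.
\]
Finally, on $I_j$ the functions $\phi_i$ with $i>j$ vanish. Those with $i<j$ are supported in $|x_1|\gtrsim R$ and satisfy $|\nabla\phi_i|\la a\kappa_i^{-1/2}\rho_j/\rho_i\le am^{1/2}\rho_j/\rho_i$.
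\end{proof}

\subsection{Transfer from one scale to the next}

For a field $w$ in the variables of scale $j$, extended by zero outside the cube, define $\Xi_i=\Xi_i[w]$ for $z\in\mathbb R$ by
\begin{equation}\label{Xi}
(D_t-\kappa\partial_z^2)\Xi_i=R^21_{\cJ_i}\Gamma\,w\cdot\nabla y,\qquad\Xi_i|_{t=0}=0,\qquad i=1,2 .
\end{equation}
These measure the shift of the stripes during the two passages. The mean stress will be a multiple of
\[
\cR w=-1_{\cJ_2}\fc\,\chi_0^2\cA^2\Gamma\,\Xi_1[w]\,\nabla y\otimes\nabla y .
\]
Thus $\cR w$ is supported in $\cJ_2$ and depends only on the values of $w$ on $\cJ_1$. By the Cauchy--Schwarz inequality and \eqref{log}, $\sup_t\int|\Xi_1|^2dz\la R^2\int_{\cJ_1}\int|w|^2dz\,dt$ for each $(\eta,y)$. Using \eqref{log} again,
\begin{equation}\label{Rbd}
\|\cR w\|_{L^2}\la\|w\|_{L^2(\cJ_1)} .
\end{equation}

Let $t_*(\eta)\in\cJ_2$ be the time at which $s=0$, and let $\Gamma_*=\Gamma(t,z)\Gamma(2t_*-t,z)$. Define
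\[
\fl(w)=\frac1\beta\int_{\cJ_1}\!\int\cA^2\Gamma_*\,w\cdot\nabla y\,dx\,dt,\qquad
\fn(w)=\frac1\beta\int_{\cJ_1}\!\int\cA^2e^{-z^2/100}\frac{|w|}h\,dx\,dt .
\]
Then $|\fl|\le2\fn$ and $\fn(w)\la\|w\|_{L^2(\cJ_1)}$. We write $\fn_j$ when the scale needs to be shown.

Let $K_\rho$ be the kernel of $\cS_\rho$, and let $W_j=K_{\rho_j}(e_2\otimes e_2)$ be the flow generated by a point stress at the origin at time $0$. In the original variables all the $W_j$ are multiples of one field.

\begin{lemma}\label{l:W}
There are $b,c_*,C_*>0$ such that $|\fl(W_j)|\ge c_*$ and $\fn(W_j)\le C_*$ whenever $\beta$, $a$ and $\rho_0$ are small.
\end{lemma}

\begin{proof}
By Lemma \ref{l:ker}, $|K_\rho|\lesssim\jx^{-3}$ on $\cJ_1$. Since $dx/(\beta h)=dx_1\,d(y/\beta)\,dz$, this gives $\fn(K_\rho)\le C_*$. Let $W^0$ be the field for $\rho=0$, and recall that $h\nabla y=(-yh',1,0)$. By dominated convergence, as $\beta,\rho,R^{-1}\to0$,
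\[
\fl(W_j)=\|\chi\|_{L^2}^2\int_{\cJ_1}\chi(2Q(t))^2\iint\Gamma_*\,W^0_2(t,x_1,b,z)\,dx_1dz\,dt+o(1),
\]
uniformly in $\kappa$, where $\Gamma_*$ is evaluated at $\eta=-Q(t)$. By the Fourier transform, the inner integral is a positive constant times
\[
\int_{\mathbb R^2}\xi_2\sin(b\xi_2)\,\xi_3^2|\xi|^{-2-2\theta_2}e^{-\nu t|\xi|^{2\theta}}\widehat\Gamma_*(\xi_3)\,d\xi_2d\xi_3 .
\]
The functions $\widehat\Gamma_*$ range over a compact family of positive Gaussians. So this is at least $cb-Cb^3$, and we fix $b$ small.
\end{proof}

Put $\delta=c_*/4$.

\begin{lemma}\label{l:tr}
Let $\beta$, and then $a$ and $\rho_0$, be small. Suppose that $\fn_j(w-\mu W_j)\le\delta|\mu|$ with $\mu\ne0$. Then $\|\cR w\|_{L^1}\la|\mu|$. On $I_{j-1}$, in the variables of scale $j-1$, the field $G\ell^{-2}\cS_\rho\cR w$ equals $\tilde\mu(W_{j-1}+\widetilde W)$, where
\[
G|\mu|\la|\tilde\mu|\la G|\mu|,\qquad\fn_{j-1}(\widetilde W)\le\delta/2,\qquad\|\widetilde W\|_{L^2(I_{j-1})}\la1 .
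\]
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $\beta$. We have $|\fl(w)|\ge c_*|\mu|/2$ and $\fn(w)\le C|\mu|$. Put
\[
n(\eta,y)=R^2\int_{\cJ_1}\!\int e^{-z^2/100}\frac{|w|}h\,dz\,dt,\qquad n_0(\eta,y)=\int\Gamma\,\Xi_1\,dz\Big|_{t=t_*}.
\]
By \eqref{Xi} and the semigroup property of $\Gamma$,
\[
\iint\cA^2n\,d\eta\,dy=\beta\fn(w),\qquad\iint\cA^2n_0\,d\eta\,dy=\beta\fl(w),
\]
and for $t\in\cJ_2$,
\[
\int(1+|z|)\Gamma|\Xi_1|\,dz\le Cn,\qquad\Big|\int\Gamma\,\Xi_1\,dz-n_0\Big|\le C|t-t_*|\,n .
\]
As a measure,
\[
\cR w\,dx\,dt=-\fc\,\chi_0^2\cA^2\Gamma\,\Xi_1\,(e_2\otimes e_2+O(\beta))\,R^2h^{-2}dt\,d\eta\,dy\,dz .
\]
With \eqref{log}, this gives the $L^1$ bound.

Let $\mathsf L=\rho_{j-1}/\rho_j\approx\ell^3$ and $K=K_{\rho_{j-1}}$. Up to a fixed power of $\mathsf L$, the field $\cS_\rho\cR w$ in the new variables is
\[
\int K(t-\mathsf L^{-2\theta}\bar t,\,x-\bar x/\mathsf L)\,\cR w(\bar t,\bar x)\,d\bar x\,d\bar t .
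\]
We measure errors in $\fn_{j-1}$, which is at most $C_\beta\iint|\cdot|\jx^{-1}dx\,dt$.

For $|\bar x_1|>\mathsf L$, Lemma \ref{l:ker} shows that the shifted kernel has size at most $C_\beta(|\bar x_1|/\mathsf L)^{-1/2}$. The integral of this against $R^2h^{-2}d\bar t$ is at most $C_\beta$. So this region contributes at most $C_\beta|\mu|$.

For $|\bar x_1|\le\mathsf L$ we have $R^2h^{-2}d\bar t=d\bar x_1/h$, with total mass $2\log\mathsf L+O(1)$. Replacing the shifted kernel by $K(t,x)$ costs $C_\beta(h+|\bar z|)/\mathsf L$ pointwise, hence $C_\beta|\mu|$ in total. We then replace $\chi_0$ by $1$, $\fc$ by $-\frac{45}2$, and $\int\Gamma\Xi_1\,dz$ by $n_0$. The errors are at most $C(\ell^{-3}+\ell^{-1}+\mathsf L^2R^{-2})|\mu|\log\mathsf L\le C|\mu|$.

Since $\fn_{j-1}(K)\le C$, the integral equals
\[
45\beta\,\fl(w)\log\mathsf L\,(W_{j-1}+\widetilde W),\qquad\fn_{j-1}(\widetilde W)\le C\beta+C_\beta/\log\mathsf L .
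\]
This is at most $\delta/2$ for small $\beta$ and then small $a$. The $L^2$ bound follows from the $L^1$ bound, because $K(t)$ is bounded in $L^2$ for $t\ge\frac12$.
\end{proof}

\subsection{The perturbation}

Fix a large $J$, and let $\Pi$ be the projection onto frequencies $|k|\le n_J$, with $n_J$ chosen below. On $[T_J,T_0]$ we solve \eqref{eqpsi} together with the projection by $\Pi$ of the differential form of \eqref{eqw}. The data are
\[
\psi(T_J)=0,\qquad w(T_J)=\mu_J\Pi W_J(T_J),\qquad\mu_J\ge0 .
\]
This is a finite system of ordinary differential equations coupled with a parabolic equation. Identity \eqref{rel} holds for it, and $|\tilde\phi|\le1$. So its solution exists on all of $[T_J,T_0]$ and depends continuously on $\mu_J$. No constant below depends on $J$ unless this is stated.

In the variables of scale $j$, define
\[
X_j=\|w\|_{L^2(I_j)},\quad F_j=1_{I_j}(\nabla\phi\otimes\nabla\psi+\nabla\psi\otimes\nabla\phi),\quad E_j=\rho^{2\sigma-2}F_j-G\ell^{-2}\cR w .
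\]

\begin{proposition}\label{p:ind}
Let $n_J$ be large. Suppose that $0<\mu_J\le\rho_J^{10}$ and $X_j\le\rho_j^{10}$ for $1\le j\le J$. Then there are numbers $\mu_j$ with $|\mu_j|\ge G_j^{3/4}|\mu_{j+1}|$ for $j<J$, such that in the variables of scale $j$
\begin{equation}\label{ind}
\begin{aligned}
&\fn(w-\mu_jW_j)\le\delta|\mu_j|,&&X_j\le G^2|\mu_j|,\\
&\|E_j\|_{L^2(H^{-1})}\le G^{-1}|\mu_j|,&&\|\psi(\tau)\|_0\le a\kappa^{1/2}G^{-2}|\mu_j| .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We use descending induction on $j$. For $j<J$, let $\mu_j$ be the number $\tilde\mu$ given by Lemma \ref{l:tr} at scale $j+1$. It has the stated lower bound, and $|\mu_j|\la G\fn_{j+1}(w)\la GX_{j+1}$. Hence
\[
Z:=X_j+G^2|\mu_j|\le\rho^9 .
\]
Converting a norm or a parameter from scale $i>j$ to scale $j$ costs at most a factor $(\rho_j/\rho_i)^C$. For each fixed $C$, the growth of the $\mu_i$ gives
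\begin{equation}\label{past}
\sum_{i\ge j+k}(\rho_j/\rho_i)^C|\mu_i|\la G^{-3k/4}|\mu_j|,\qquad k=1,2 .
\end{equation}
In particular, in the variables of scale $j$ on $[T_J,T_{j-1}]$, estimate \eqref{L2} gives
\begin{equation}\label{crude}
\|w\|_{L^2}\lesssim Z,\qquad\kappa^{-1/2}\sup_t\|\psi\|_0+\|\nabla\psi\|_{L^2}\lesssim aZ .
\end{equation}

\emph{Step 1 (Negligible terms).} In the original variables, $\|\nabla v\|_{L^\infty}+\|\nabla\phi\|_{L^\infty}\le\rho_i^{-3}$ on $I_i$. Integrate by parts in the terms of \eqref{rel} that contain $\Delta\phi$ and $v\cdot\nabla\psi$. Since $\sigma\ge1\ge2\theta_2$, on $I_i$ the right side of \eqref{rel} is at most half the dissipation plus $C\rho_i^{-6}(\|w\|_0^2+\|\psi\|_1^2)$. By \eqref{L2} and \eqref{past}, on $[T_J,T_{j-1}]$,
\begin{equation}\label{en}
\sup_t\big(\|w\|_{\theta_2}+\|\psi\|_1\big)+\|w\|_{L^2(H^\sigma)}+\|\psi\|_{L^2(H^2)}\lesssim\rho^{-3}Z .
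\end{equation}
Thus $\|\nabla\psi\otimes\nabla\psi\|_{L^2(H^{-1/2})}\lesssim\rho^{-6}Z^2$. By \eqref{duh}, this stress contributes at most $C\rho^{-8}Z^2\le C\rho Z$ to $w$ in the variables of scale $j$.

By Lemma \ref{l:B}, \eqref{duh}, \eqref{cost} and \eqref{en}, the convective terms contribute at most $C\rho^{\gamma/2}Z$. Removing $\Pi$ from the other terms costs at most $C_Jn_J^{-1}Z$, and we choose $n_J$ so that this is less than $\rho_JZ$. Therefore, on $I_j$,
\begin{equation}\label{dec}
w=\mu_JW_J+\sum_{i=j}^J\cS F_i+O_{L^2}(G^{-40}Z),
\end{equation}
where all terms are expressed in the variables of scale $j$. We use these variables from now on.

\emph{Step 2 (Localization and smoothing).} By \eqref{res}, Lemma \ref{l:back}, \eqref{past} and \eqref{crude}, we can write $\rho^{2\sigma-2}\sum_{i\ge j}F_i=F'+F''$ with
\[
\|\jx F'\|_{L^2}\la GZ,\qquad\|F''\|_{L^2}\la Gm^{-1/2}Z .
\]
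By \eqref{dec} and Lemma \ref{l:ker}, on $I_j$ the field $w$ is within $CG^{-40}Z$ in $L^2$ of a field $w_1$ with
\[
\|w_1\|_{H^{1/2}_{t,x}}+\|\jx^{1/2}w_1\|_{L^2}\la GZ .
\]
Let $\Lambda=m^{1/100}$. Extend $w_1$ in time by reflection, cut it off at $|x|=\Lambda$, and mollify in $(t,x)$ at scale $1/\Lambda$. This gives a field $w^\sharp$, supported in $|x|\le3\Lambda$, with
\begin{equation}\label{sharp}
\|w-w^\sharp\|_{L^2(I_j)}\le G^{-30}Z,\qquad\|w^\sharp\|_{C^5}\la\Lambda^7Z .
\end{equation}
Its support meets $\cT$ only at times in $\cJ_1\cup\cJ_2$.

\emph{Step 3 (Response of the order parameter).} Let $\Xi_i=\Xi_i[w^\sharp]$ and $\cM=m^{1/5}Z\le1$. Write \eqref{Xi} using the heat semigroup in $z$, and apply Lemma \ref{l:int}(i). This gives $|\bar\nabla^n\partial_z^l\Xi_i|\la\cM h^{-n}$ for $n\le2$ and $l\le1$. Where $|z|\ge\ell^3$, both $\Xi_i$ and $\partial_z\Xi_i$ carry a further factor $e^{-c\ell^2}$. Define
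\[
\psi_j=-a\kappa mR^{-2}\chi_0\cA\,[\,\Xi_1r+\Xi_2p'\,],\qquad\text{where }\kappa mR^{-2}=m^{-1}\ell^{-2}.
\]
Recall that $r=p'$ on $\cJ_1$, that $\Xi_2=0$ for $t\le10$, and that $p'$ solves \eqref{cell} for $t\ge10$. The computation that gave \eqref{res} now shows that
\[
\cL\psi_j=-a\kappa m\chi_0\cA\Gamma\,(w^\sharp\cdot\nabla y)[p']+O\big(\ell^Ca\kappa\cM h^{-2}1_\cT\big).
\]
Since $m|\nabla s|\le h\lesssim\Lambda$ on the support of $w^\sharp$, the same formula holds for $-\kappa\Div(\phi_jw^\sharp)$. Let $\zeta$ solve
\[
\cL\zeta=\cL\psi_j+\kappa\Div(\phi_jw^\sharp),\qquad\zeta(1)=0 .
\]
Lemma \ref{l:int}(ii) gives $|\zeta|\la a\kappa\cM R^{-2}$. Testing the equation with $\zeta$ gives
\[
\sup_t\|\zeta\|_0^2+\kappa\|\nabla\zeta\|_{L^2}^2\lesssim\|\zeta\|_{L^\infty}\|\cL\zeta\|_{L^1}\la\kappa(a\cM/m)^2 .
\]
By \eqref{eqpsi}, the remainder $\psi^\flat=\psi-\psi_j+\zeta$ satisfies
\begin{multline*}
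(\cL+\kappa w\cdot\nabla)\psi^\flat=-\kappa\Div\big(\phi(w-w^\sharp)+(\phi-\phi_j)w^\sharp+(\psi_j-\zeta)w\big)\\
-T_j\big(f(\tilde\phi)-f(\phi)\big).
\end{multline*}
The field under the divergence has $L^2$ norm $\la aG^{-30}Z$. This follows from \eqref{sharp}, Lemma \ref{l:back} and $|\psi_j-\zeta|\la a/m$. The last term is bounded by $CT_j|\psi|$, which is negligible by \eqref{crude}. At $t=1$ we have $\psi^\flat=\psi$, which is zero if $j=J$ and is controlled by \eqref{ind} at scale $j+1$ otherwise. Testing with $\psi^\flat$, we conclude that on $I_j$
\begin{equation}\label{resp}
\kappa^{-1/2}\sup_t\|\psi-\psi_j\|_0+\|\nabla(\psi-\psi_j)\|_{L^2}\la aY,\qquad Y:=G^{-11/4}|\mu_j|+G^{-30}Z .
\end{equation}

\emph{Step 4 (The mean stress).} Recall that $\rho^{2\sigma-2}=G/(a^2m)$. In $\rho^{2\sigma-2}F_j$, replace $\phi$ by $\phi_j$ and then $\psi$ by $\psi_j$. By Lemma \ref{l:back}, \eqref{crude}, \eqref{res} and \eqref{resp}, the error in $L^2$ is $\la GY$. On $\cT$ we have $|\nabla s|\lesssim R^{-1}$ and $m^{-1}\la R^{-1}$, so
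\begin{align*}
\nabla\phi_j&=am\big(\chi_0\cA\Gamma[p']\nabla y+O(\ell^CR^{-1})\big),\\
\nabla\psi_j&=-a\ell^{-2}\big(\chi_0\cA[\,\Xi_1r'+\Xi_2p''\,]\nabla y+O(\ell^C\cM R^{-1})\big).
\end{align*}
Moreover $\|h^{-1}\|_{L^2(\cT)}\la1$. Up to a further error $\la G\cM/R$ in $L^2$, the stress is therefore
\[
-2G\ell^{-2}\chi_0^2\cA^2\Gamma\,[p']\,[\,\Xi_1r'+\Xi_2p''\,]\,\nabla y\otimes\nabla y .
\]
As a function of $\vartheta=my$, the quantity $2[p'][\Xi_1r'+\Xi_2p'']$ has mean $\fc\,\Xi_1$. Indeed, the part containing $e^{2im\eta}$ has frequencies in $2+3\mathbb Z$, and $\Rea(p''\overline{p'})$ is a derivative.

On $\cJ_2$ this mean gives $G\ell^{-2}\cR w^\sharp$. At other times either $\fc=0$ or $h\approx R$, and the contribution is $\la G\cM/R$.

The oscillating part has the form $h^{-2}\Theta'(t,x;my)$, where $\Theta$ is periodic in its last argument and $|\Theta|+h|\partial_2\Theta|\la G\cM$. Here we use that $\eta$ does not depend on $x_2$. This part equals
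\[
m^{-1}\partial_2\big(h^{-1}\Theta(t,x;my)\big)-m^{-1}h^{-1}(\partial_2\Theta)(t,x;my),
\]
so its norm in $L^2(H^{-1})$ is $\la G\cM/m$. Finally, replace $\cR w^\sharp$ by $\cR w$, using \eqref{Rbd} and \eqref{sharp}. Since $\cM/R\le m^{-3/10}Z$, we obtain
\begin{equation}\label{E}
\|E_j\|_{L^2(H^{-1})}\la GY .
\end{equation}

\emph{Step 5 (Closing the induction).} In \eqref{dec}, split each stress into $E_i$ and the term containing $\cR w$. For $i=j+1$, the term containing $\cR w$ gives $\mu_j(W_j+\widetilde W)$ by Lemma \ref{l:tr}. For $i\ge j+2$ its $L^1$ norm is at most $C\ell_i^CG_i|\mu_i|$. By \eqref{past} and Lemma \ref{l:ker}, these terms contribute $\la G^{-1/2}|\mu_j|$. So do the $E_i$ with $i>j$, and $\mu_JW_J$ if $j<J$. Thus, on $I_j$,
\[
w=\mu_j(W_j+\widetilde W)+G\ell^{-2}\cS_\rho\cR w+w_2,\qquad\|w_2\|_{L^2}\la G^{-1/2}|\mu_j|+GY,
\]
with $\widetilde W=0$ if $j=J$.

The term containing $\cR w$ vanishes on $\cJ_1$. Hence $\|w\|_{L^2(\cJ_1)}\la|\mu_j|+GY$, and then \eqref{Rbd} gives $X_j\la G|\mu_j|+G^2Y$. Absorbing the multiple of $X_j$ contained in $G^2Y$, we find
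\[
X_j\la G|\mu_j|,\qquad Y\lesssim G^{-11/4}|\mu_j| .
\]
This gives the second bound in \eqref{ind}. The first follows from $\fn(\widetilde W)\le\delta/2$ and $\fn(w_2)\la G^{-1/2}|\mu_j|$. The third follows from \eqref{E}, and the fourth from \eqref{resp} and $\psi_j(\tau)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}]
For fixed $J$, the function
\[
\mu_J\longmapsto\max\Big\{\rho_J^{-10}\mu_J,\ \max_{1\le j\le J}\rho_j^{-10}X_j\Big\}
\]
is continuous, vanishes at $0$ and is unbounded. Choose $\mu_J$ so that it equals $1$. Then Proposition \ref{p:ind} applies, and $\rho_j^{-10}G_j^2|\mu_j|$ is decreasing in $j$. By \eqref{ind} and Lemma \ref{l:W},
\[
1\le\rho_1^{-10}G_1^2|\mu_1|\lesssim\rho_1^{-10}G_1^2\fn_1(w)\le C_1X_1,
\]
with $C_1$ independent of $J$.

By \eqref{en}, the perturbations are bounded in the energy class uniformly in $J$, and $\|w\|_{\theta_2}+\|\psi\|_1\lesssim\rho_j^6$ on $I_j$. Let $J\to\infty$, with $n_J\to\infty$. By the Aubin--Lions lemma, a subsequence converges strongly in $L^2(L^2)\times L^2(H^1)$ on each interval $[T_j,T_0]$. This suffices to pass to the limit in the equations.

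The limit $(w,\psi)$ lies in the energy class, tends to $0$ as $t\to0$, and has $X_1\ge1/C_1$. So $(v+w,\phi+\psi)$ is a second weak solution on $(0,T_0)$ with the same data and force. Finally, take $T_0<T$, extend $g$ by zero, and continue both solutions by the existence theorem.
\end{proof}

\section{Remarks on a simplified Ericksen--Leslie model}\label{s:lc}

The regularized liquid crystal model of \cite[Section 7]{GM} is \eqref{pde} with a director $d\in\mathbb R^3$, $|d|\le1$, in place of $\phi$, and with $f(d)=4(|d|^2-1)d$. Lemma \ref{l:bern} holds with the same proof for $Z=(8+|d|^2)|\nabla d|^2$. Hence Theorems \ref{t:uniq} and \ref{t:reg} carry over. Theorem \ref{t:non} carries over by taking $d=\phi e_1$. So for $\theta\ge1$ the uniqueness threshold for this model is again $8\theta+10\theta_2=9$.

\section{Appendix}\label{s:app}

The first lemma is the standard product law in Sobolev spaces; see \cite{HLT}.

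\begin{lemma}\label{l:prod}
If $s_1+s_2+s_3>\frac32$ and $s_i+s_k\ge0$ for $i\ne k$, then $|\int_\Omega f_1f_2f_3|\lesssim\prod_i\|f_i\|_{s_i}$.
\end{lemma}

The second is Nash's estimate \cite{N}. The drift drops out of its proof.

\begin{lemma}\label{l:nash}
For a smooth divergence-free drift $v$ on $\Omega$, the propagator of $\partial_t+v\cdot\nabla-\Delta$ over a time $t\le1$ is a contraction in $L^1$ and in $L^\infty$. It maps $L^1$ to $L^\infty$ with norm at most $Ct^{-3/2}$, where $C$ is independent of $v$.
\end{lemma}

For $0\le\rho\le1$ let $N_\rho=(\rho^2-\alpha^2\Delta)^{-\theta_2}$ and $\cS_\rho=-\cD N_\rho P\Div$. These act on the torus of period $2\pi/\rho$, or on $\mathbb R^3$ if $\rho=0$.

\begin{lemma}\label{l:ker}
Let $\theta>0$ and $\theta_2<\frac12$. For $n\ge1$ and $l\ge0$, the kernel of $\partial_t^l\nabla^nN_\rho Pe^{-tA_0}$ is the periodization of a function bounded by
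\[
C\big(t^{1/2\theta}+|x|\big)^{2\theta_2-3-n-2\theta l}.
\]
If $\theta\ge1$, $\theta_2<\frac14$ and $\tau\ge1$, then on the time interval $(0,\tau)$
\begin{gather*}
\|\cS_\rho F\|_{L^2}\le C\tau\|F\|_{L^2(H^{-1})},\\
\|\cS_\rho F\|_{H^{1/2}_{t,x}}+\|\jx^{1/2}\cS_\rho F\|_{L^2}\le C\tau\|\jx^{1/2}F\|_{L^2}.
\end{gather*}
The constants do not depend on $\rho$.
\end{lemma}

\begin{proof}
Put $e=3+n+2\theta l-2\theta_2$. For every $k$, the Littlewood--Paley piece of the kernel at frequency $\lambda$ is bounded by $C_k\lambda^e\exp(-ct\lambda^{2\theta})(1+\lambda|x|)^{-k}$. Summing over dyadic $\lambda$ gives the pointwise bound.

For $\theta_2<\frac14$ it follows that $\int_0^\tau\!\int|K_\rho|\jx^{1/2}dx\,dt\lesssim\tau$, where $K_\rho$ is the kernel of $\cS_\rho$. Young's inequality then gives the weighted estimate. For the other two estimates, multiply by $e^{-t/\tau}$ and use Plancherel's theorem in $(t,x)$. The symbol is bounded by $C|\xi|^{1-2\theta_2}(\tau^{-1}+|\xi_0|+|\xi|^{2\theta})^{-1}$, where $\xi_0$ is the time frequency.
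\end{proof}

\end{document}
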